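\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exterior problem for Hessian type equations]{On the sharp solvability of the exterior Dirichlet problem for Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $f(\lambda(D^2u))=g(x)$ outside a bounded Lipschitz set in $\R^n$, $n\geq3$, with continuous Dirichlet data and with $u-\frac12x^TAx-b\cdot x\to c$ at infinity. The function $f$ need not be concave, and $A$ is any admissible matrix with $f(\lambda(A))=1$. Under a square integrability condition on $g-1$, we prove that the problem is solvable for some $c$ if and only if the boundary data extend to a local subsolution and the linearized equation has a decaying solution. A unique viscosity solution then exists exactly for $c\geq c_*$. This improves a theorem of Li and Wang in the conditions on $A$, $c$, $f$, $g$ and the domain. Two of their three technical conditions on $f$ are removed and the third is weakened. We show that existence and uniqueness can both fail if the third is omitted. The barriers are built from entire solutions of the Monge--Amp\`ere equation.
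\end{abstract}

\maketitle

\section{Introduction}

\subsection{The class of equations}
Let $D\subset\R^n$, $n\geq3$, be a nonempty bounded open set and put $\Omega=\R^n\setminus\overline D$. We are concerned with the equation
\begin{equation}\label{eq}
f(\lambda(D^2u))=g(x)\quad\text{in }\Omega,
\end{equation}
where $\lambda(D^2u)$ is the vector of eigenvalues of the Hessian. The function $f$ is smooth and symmetric on an open convex symmetric cone $\Gamma\neq\R^n$ which has its vertex at the origin and contains the positive cone. Such a cone lies in $\Gamma_1=\{\sigma_1>0\}$, where $\sigma_k$ is the $k$-th elementary symmetric function. The basic structure conditions, which go back to Caffarelli, Nirenberg and Spruck \cite{CNS}, are
\begin{gather}
\frac{\partial f}{\partial\lambda_i}>0\quad\text{in }\Gamma,\quad i=1,\dots,n,\label{ell}\\
\limsup_{\lambda\to\lambda_0}f(\lambda)<\inf_\Omega g\quad\text{for all }\lambda_0\in\partial\Gamma.\label{bdry}
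\end{gather}
The model cases are the Monge--Amp\`ere, Hessian and Hessian quotient equations. We do not assume that $f$ is concave.

\subsection{The exterior problem}
Let $\mathcal A$ be the set of all symmetric matrices $A$ with $\lambda(A)\in\Gamma$ and $f(\lambda(A))=1$. For $A\in\mathcal A$ and $b\in\R^n$ write $Q(x)=\frac12x^TAx+b\cdot x$. Given $c\in\R$, the exterior Dirichlet problem asks for $u\in C^0(\overline\Omega)$ such that
\begin{equation}\label{pro}
\begin{cases}
f(\lambda(D^2u))=g(x)&\text{in }\Omega,\\
u=\varphi&\text{on }\partial D,\\
u(x)-Q(x)\to c&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
For $\det D^2u=1$, Caffarelli and Li \cite{CL} solved it for large $c$ outside strictly convex domains. Variable right-hand sides were treated in \cite{BLZ}, and Li and Lu \cite{LiLu} showed that the solvable values of $c$ form a closed half-line; see also \cite{WB}. Bao, Li and Li \cite{BLL} treated Hessian equations with $A>0$. General $f$ with $g\equiv1$ was considered in \cite{LiBao,JLL}.

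For general $f$ and variable $g$, the best result known to us is due to Li and Wang \cite{LW}. In addition to \eqref{ell} and \eqref{bdry}, they assume that
\begin{gather}
\lambda\cdot\nabla f(\lambda)\geq\nu(f(\lambda))\ \text{ for a positive increasing function }\nu,\label{nu}\\
\partial f/\partial\lambda_i\ \text{ is largest when }\lambda_i=\min\nolimits_j\lambda_j,\label{maxp}\\
\text{if all }\lambda_i>0,\text{ then }f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\geq1\text{ for some }R,\label{unb}
\end{gather}
that $\inf g>0$, and that
\begin{equation}\label{beta}
g(x)=1+O(|x|^{-\beta})\quad\text{for some }\beta>2.
\end{equation}
They take $D$ smooth and strictly convex, $\varphi\in C^2$, and $A\in\mathcal A$ with eigenvalues $0<a_1\leq\dots\leq a_n$ satisfying
\begin{equation}\label{alpha}
a\cdot\nabla f(a)>2a_n\frac{\partial f}{\partial\lambda_1}(a).
\end{equation}
They conclude that \eqref{pro} has a unique viscosity solution for all large $c$.

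Later progress concerns particular operators. Li and Xiao \cite{LX} found smooth solutions of $k$-Hessian equations outside star-shaped, strictly $(k-1)$-convex domains. Bao and Jiang \cite{BJ} reached all admissible $A$ for these equations by working in the metric of the linearized operator. Lei and Li \cite{LeiLi} did the same for special Lagrangian equations with constant phase. Liao and Bao \cite{LiaoBao} obtained classical solutions of Hessian quotient equations with $u-Q=o(|x|)$ for all admissible $A$. In their work $g-1$ is the sum of a part which is radial in that metric and obeys a square integral condition, and a part bounded by a function $\omega$ with $\int^\infty r\omega(r)\,dr<\infty$.

\subsection{The main results}
Set $F(X)=f(\lambda(X))$ if $\lambda(X)\in\Gamma$, and $F(X)=-\infty$ otherwise. Then $F$ is nondecreasing, and it is smooth where it is finite \cite{Ball}. The operator $L_A=\sum F^{ij}(A)\partial_{ij}$, where $F^{ij}=\partial F/\partial X_{ij}$, is elliptic by \eqref{ell}.

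\begin{definition}
An upper (lower) semicontinuous function $u$ is a viscosity subsolution (supersolution) of \eqref{eq} if $F(D^2\phi(x_0))\geq(\leq)\,g(x_0)$ whenever $\phi\in C^2$ and $u-\phi$ has a local maximum (minimum) at $x_0$. A viscosity solution is a continuous function with both properties.
\end{definition}

In \cite{LW} only test functions with $\lambda(D^2\phi)\in\Gamma$ are used. This gives the same notion. Indeed, the Hessian of any other upper test function can be moved just inside the cone by adding $t|x-x_0|^2$, and then \eqref{bdry} gives a contradiction.

Let $\one=(1,\dots,1)$. In place of \eqref{nu}--\eqref{unb} we assume
\begin{equation}\label{range}
\sup_\Omega g<\sup_\Gamma f,
\end{equation}
and that for each $\varepsilon\in(0,1)$ there are $\theta\in[1-\varepsilon,1+\varepsilon]$ and $\delta>0$ with
\begin{equation}\label{tame}
f(\theta\lambda+\varepsilon\one)\geq\min\Big\{f(\lambda)+\delta,\ \sup_\Omega g\Big\}\quad\text{whenever }f(\lambda)\geq\inf_\Omega g.
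\end{equation}
By \eqref{ell} and \eqref{range} we can fix $a_0\geq1$ with $f(a_0\one)>\sup g$. In place of \eqref{beta} we assume
\begin{equation}\label{G}
g(x)\to1\quad\text{and}\quad\int_\Omega\frac{|g(y)-1|^2}{|x-y|^{n-2}}\,dy\to0\quad\text{as }|x|\to\infty.
\end{equation}
This holds if $g=1+O(|x|^{-\beta})$ with $\beta>1$.

\begin{theorem}\label{main}
Let $D\subset\R^n$, $n\geq3$, be a bounded open set with Lipschitz boundary, and let $\varphi\in C^0(\partial D)$. Let $f$ and $g\in C^0(\overline\Omega)$ satisfy \eqref{ell}, \eqref{bdry} and \eqref{range}--\eqref{G}. Let $A\in\mathcal A$ and $b\in\R^n$. Then \eqref{pro} has a viscosity solution for some $c$ if and only if both of the following hold.
\begin{itemize}
\item[(S)] For some convex open set $U\supset\overline D$ there is $\underline w\in C^0(U\setminus D)$ which is a subsolution of \eqref{eq} in $U\setminus\overline D$ and equals $\varphi$ on $\partial D$.
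\item[(L)] Outside some ball, $L_A\psi=g-1$ has a continuous distributional solution $\psi$ tending to $0$ at infinity.
\end{itemize}
In that case there is $c_*\in[-\infty,+\infty)$ such that \eqref{pro} has exactly one viscosity solution for each real $c\geq c_*$, and none for $c<c_*$. If $(0,\dots,0,1)\notin\Gamma$, then $c_*$ is finite.
\end{theorem}

Condition (S) does not involve $A$, $b$ or $c$, and condition (L) does not involve $D$ or $\varphi$. The next statement makes both explicit. For nonconvex domains it uses the condition
\begin{equation}\label{T}
\liminf_{t\to+\infty}f(t\lambda)>\sup_\Omega g\quad\text{for all }\lambda\in\Gamma.
\end{equation}

\begin{corollary}\label{cor}
Let $D$ be a bounded open set of class $C^2$ with principal curvatures $\kappa_1,\dots,\kappa_{n-1}$, and let $\varphi\in C^2(\partial D)$. Let $f$ and $g\in C^0(\overline\Omega)$ satisfy \eqref{ell}, \eqref{bdry}, \eqref{range}, \eqref{tame}, and let $g\to1$ at infinity. Assume one of the following:
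\begin{itemize}
\item[(a)] $D$ is strictly convex, that is, convex with all $\kappa_i>0$;
\item[(b)] \eqref{T} holds, $D$ is strictly star-shaped, and $(\kappa_1,\dots,\kappa_{n-1},t)\in\Gamma$ on $\partial D$ for some $t$;
\item[(c)] \eqref{T} holds and $(0,\dots,0,1)\in\Gamma$.
\end{itemize}
Then \emph{(S)} holds, and we have the following.
\begin{itemize}
\item[(i)] Suppose that
\begin{equation}\label{K}
\int_\Omega\frac{|g(y)-1|}{|x-y|^{n-2}}\,dy\to0\quad\text{as }|x|\to\infty.
\end{equation}
Then for all $A\in\mathcal A$ and $b\in\R^n$ there is $c_*<+\infty$ such that \eqref{pro} is uniquely solvable for $c\geq c_*$ and unsolvable for $c<c_*$. In case \emph{(c)}, $c_*=-\infty$.
\item[(ii)] If $g-1$ does not change sign near infinity and \eqref{K} fails, then \eqref{pro} is unsolvable for all $A\in\mathcal A$, $b$ and $c$.
\item[(iii)] Under \eqref{beta}, $u-Q-c$ is $O(|x|^{2-\min\{\beta,n\}})$ if $\beta\neq n$, and $O(|x|^{2-n}\log|x|)$ if $\beta=n$.
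\end{itemize}
\end{corollary}

One would like to dispense with \eqref{tame} as well. This is impossible.

\begin{theorem}\label{counter}
Let $n\geq3$, $D=B_1$, $\varphi=\frac12$, $A=I$ and $b=0$. There are a smooth symmetric $f$ on $\Gamma_1$ with $f(\one)=1$, and continuous functions $g_1,g_2$ with values in $[1,2]$ and equal to $1$ outside a compact set, such that \eqref{ell}, \eqref{bdry}, \eqref{maxp}, \eqref{unb}, \eqref{alpha} and \eqref{range} hold, and
\begin{itemize}
\item[(i)] for $g=g_1$, problem \eqref{pro} has no viscosity solution for any $c\in\R$;
\item[(ii)] for $g=g_2$ and $c=0$, it has infinitely many.
\end{itemize}
\end{theorem}

The following remarks relate our hypotheses to the earlier ones.

\begin{remark}
Condition \eqref{nu} gives $f(t\lambda)\geq f(\lambda)+\nu(f(\lambda))\log t$ for $t\geq1$. It therefore implies \eqref{range}, \eqref{T}, and \eqref{tame} with $\theta=1+\varepsilon$. Thus Corollary \ref{cor} yields the existence and uniqueness theorem of \cite{LW} without \eqref{maxp}, \eqref{unb}, \eqref{alpha} or $A>0$.

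Every concave $f$ with \eqref{range} also satisfies \eqref{tame}, with $\theta=1-\varepsilon/a_0$. If $g\equiv1$ and $\mathcal A\neq\emptyset$, then \eqref{range}--\eqref{G} and (L) are automatic, so only \eqref{ell} and \eqref{bdry} are required of $f$. Unlike \cite{LX,BJ,LeiLi,LiaoBao}, we make no assertion about classical regularity.
\end{remark}

\begin{remark}
Theorem \ref{main} goes beyond \eqref{K}. Let $g=1+|x|^{-\beta}\sin x_1$ near infinity, with $1<\beta\leq2$. Then $L_A(g-1)=-F^{11}(A)(g-1)+O(|x|^{-\beta-1})$. The error has a decaying potential, so (L) holds for every $A$.

The integral condition in \eqref{G} cannot be weakened. For $f=(\sigma_1/n)^{1/2}$ and $A=I$ the equation reads
$$\Delta(u-Q)=2n(g-1)+n(g-1)^2.$$
If $g\to1$ and (L) holds, then by Lemma \ref{pot} below a solution can exist only if \eqref{G} holds. For example, there is none if $g=1+\Delta(|x|^{-1}\sin|x|)=1+O(|x|^{-1})$ near infinity.
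\end{remark}

Let us describe the proof. As in \cite{CL,LW}, we splice barriers and apply Perron's method, and as in \cite{BJ} we use coordinates in which $L_A=\Delta$. Barriers obtained from ordinary differential equations cannot detect a condition such as (L). We observe instead that, at levels close to $1$, the operator $F$ is trapped between a concave and a convex operator of Monge--Amp\`ere type, with no bound on the Hessian (Lemma \ref{trap}). Entire Monge--Amp\`ere solutions therefore provide both subsolutions and supersolutions of \eqref{eq}, and they can be averaged although $f$ is not concave. It remains to bound them by Newtonian potentials (Lemma \ref{apriori}). We do this by linearizing the change of variables formula, an idea familiar from optimal transport; see for instance \cite{GHO}. A different bound, in terms of the total mass of the perturbation, is proved in \cite{JTX}.

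\subsection{Plan of the paper}
Section \ref{sMA} deals with the Monge--Amp\`ere equation, and Section \ref{sbar} transfers the results to \eqref{eq}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sproof}, and Theorem \ref{counter} in Section \ref{sex}.

\section{Monge--Amp\`ere barriers}\label{sMA}

In this section we decide when a Monge--Amp\`ere inequality has a solution asymptotic to $\frac12|x|^2$. Let $N=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$. Let $C_0$ be the space of continuous functions on $\R^n$ tending to $0$ at infinity, and let $\|\cdot\|$ be the supremum norm. Put
$$\cP=\{k\in C_0:\ k=\Delta\psi\text{ outside some ball, for some }\psi\in C_0\}.$$

Define $\M(Y)=\log\det(I+Y)$ if $I+Y>0$, and $\M(Y)=-\infty$ otherwise. Inequalities for $\M(D^2v)$ are meant in the viscosity sense. If $\frac12|x|^2+v$ is convex and $k$ is continuous, then $\M(D^2v)\geq k$ holds if and only if it holds almost everywhere. One direction follows from Alexandrov's theorem, and the other from mollification and Jensen's inequality. Since $\M$ is concave, we may take convex combinations of such inequalities.

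The two results of the section are as follows.

\begin{proposition}\label{exist}
If $k,k^2\in\cP$, then there is $v\in C_0$ such that $\frac12|x|^2+v$ is convex and $\M(D^2v)\geq k$ outside some ball.
\end{proposition}

\begin{proposition}\label{nec}
Let $k,v\in C_0$ satisfy $\M(D^2v)\leq k$ outside some ball.
\begin{itemize}
\item[(i)] If $k^2\in\cP$ and also $\M(D^2(-v))\leq-k$ outside some ball, then $k\in\cP$.
\item[(ii)] If $k\leq0$ outside some ball, then $|k|\in\cP$.
\end{itemize}
\end{proposition}

Their proofs rest on three lemmas. Fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For $R'>R\geq1$ set $\chi_R=\chi(\cdot/R)$ and $\chi_{R,R'}=\chi_{R'}-\chi_R$. Then $0\leq\chi_{R,R'}\leq1$, and by scaling
\begin{equation}\label{cut}
\big\||DN|*|D\chi_R|\big\|+\big\|N*|\Delta\chi_R|\big\|\leq C(n).
\end{equation}

\begin{lemma}\label{pot}
A function $k\in C_0$ belongs to $\cP$ if and only if
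\begin{equation}\label{cauchy}
\sup_{R'>R}\|N*(k\chi_{R,R'})\|\to0\quad\text{as }R\to\infty.
\end{equation}
For $k\geq0$ this is equivalent to $N*k\to0$ at infinity, and then $N*k\in C_0$. In particular, $|k|\in\cP$ implies $k,k^2\in\cP$.
\end{lemma}

\begin{proof}
If $k=\Delta\psi$ near the support of $\zeta=\chi_{R,R'}$, then
$$k\zeta=\Delta(\psi\zeta)-2\operatorname{div}(\psi D\zeta)+\psi\Delta\zeta.$$
So \eqref{cut} gives $\|N*(k\zeta)\|\leq C\sup_{|x|\geq R}|\psi|$. Conversely, under \eqref{cauchy} the functions $-N*(k\chi_R)\in C_0$ converge uniformly to some $\psi\in C_0$ with $\Delta\psi=k$. If $k\geq0$, then $\psi=-N*k$ by monotone convergence.

Finally let $k\geq0$ and $N*k\leq\varepsilon$ outside $B_r$. For $R>r$ the function $N*(k\chi_{R,R'})$ is at most $\varepsilon$ outside $B_r$ and is harmonic in $B_R$. Hence it is at most $\varepsilon$ everywhere.
\end{proof}

\begin{lemma}\label{key}
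Let $v,k$ be bounded and continuous, with $\M(D^2v)\leq k$ in $\R^n$. Suppose that $m=\|v\|\leq1$ and $\ell=\|N*(k^+)^2\|<\infty$. Set
$$\hat v(y)=\min_x\Big\{v(x)+\tfrac12|x-y|^2\Big\}.$$
Then $\Delta\hat v\leq\sup k$ in the sense of distributions, and
\begin{equation}\label{cacc}
\int_{B_r(z)}|D\hat v|^2\leq C(m^2+\ell)r^{n-1}\quad\text{for all }z\in\R^n,\ r\geq1,
\end{equation}
where $C$ depends only on $n$ and an upper bound for $k$. Moreover, for $0\leq\phi\in C_c^\infty(\R^n)$,
\begin{equation}\label{weak}
\int\hat v\,\Delta\phi\leq\int(e^k-1)\phi+\frac12\int|D\hat v(y)|^2\sup_{B_2(y)}|D^2\phi|\,dy.
\end{equation}
If $v\in C_0$, then $\hat v$ and $D\hat v$ tend to $0$ at infinity.
\end{lemma}

\begin{proof}
Clearly $\inf v\leq\hat v\leq v$. The function $w^*=\frac12|y|^2-\hat v$ is the Legendre transform of $w=\frac12|x|^2+v$. It is convex, hence twice differentiable on a set $X$ of full measure. For $y\in X$ the minimum defining $\hat v(y)$ is attained at $T(y)=Dw^*(y)=y-D\hat v(y)$. Therefore
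$$|D\hat v(y)|^2=|T(y)-y|^2\leq2\big(v(y)-v(T(y))\big)\leq4,$$
which also proves the last assertion.

Let $y\in X$, $x=T(y)$ and $P>D^2w^*(y)$. For small $\xi$,
$$w(x+\xi)\geq(x+\xi)\cdot(y+P^{-1}\xi)-w^*(y+P^{-1}\xi)\geq w(x)+y\cdot\xi+\tfrac12\xi^TP^{-1}\xi.$$
The hypothesis on $v$ gives $\det P^{-1}\leq e^{k(x)}$. Letting $P\to D^2w^*(y)$, we obtain
\begin{equation}\label{det}
\det D^2w^*\geq e^{-k\circ T}\quad\text{on }X.
\end{equation}
In particular $T$ is injective on $X$, since $w^*$ is affine between two points with the same gradient. By the area formula for gradients of convex functions (see \cite[Section 4]{McC}), every Borel function $\phi\geq0$ satisfies
\begin{equation}\label{push}
\int\phi\circ T\leq\int_X(\phi e^k)\circ T\,\det D^2w^*\leq\int\phi e^k.
\end{equation}
Expanding $\phi(y-D\hat v(y))$ by Taylor's formula and integrating the linear term by parts gives \eqref{weak}.

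The singular part of the measure $\Delta\hat v$ is nonpositive. Its density is $n-\tr D^2w^*\leq-\log\det D^2w^*$. By \eqref{det}, $\Delta\hat v\leq k\circ T\leq\sup k$.

Test the inequality $\Delta\hat v\leq k\circ T$ with $\zeta^2(m-\hat v)$, where $\zeta=\chi_r(\cdot-z)$. Young's inequality gives
$$\int_{B_r(z)}|D\hat v|^2\leq Cm^2r^{n-2}+4m\int_{B_{2r}(z)}k^+\circ T.$$
Since $T$ maps $X\cap B_{2r}(z)$ into $B_{4r}(z)$, \eqref{push} and the Cauchy--Schwarz inequality yield
$$\int_{B_{2r}(z)}k^+\circ T\leq C\int_{B_{4r}(z)}k^+\leq Cr^{n/2}(\ell r^{n-2})^{1/2}=C\ell^{1/2}r^{n-1}.$$
This proves \eqref{cacc}.
\end{proof}

We shall use \eqref{weak} with the following test functions. Let $\eta\in C_c^\infty(B_1)$ be a nonnegative radial mollifier, $N_1=N*\eta$, and $\phi_{z,R}=N_1(\cdot-z)\chi_R$. For $j\leq2$ we have $|D^jN_1|\leq C(1+|x|)^{2-n-j}$ and $|D^j\chi_R|\leq C(1+|x|)^{-j}$. Young's inequality and \eqref{cut} then give
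\begin{equation}\label{test}
|D^2\phi_{z,R}(x)|\leq C(1+|x-z|)^{-n}+C(1+|x|)^{-n},\qquad\int|\Delta\phi_{z,R}|\leq C,
\end{equation}
with $C=C(n)$. Define
$$J_R=\sup_z\int_{|y|\geq R}\frac{|D\hat v(y)|^2}{(1+|y-z|)^n}\,dy.$$
The last term of \eqref{weak} is at most $CJ_0$ for $\phi=\phi_{z,R}$. It is at most $CJ_{R-2}$ for $\phi=\phi_{z,R'}-\phi_{z,R}$. Summing \eqref{cacc} over dyadic shells around $z$, we find
\begin{equation}\label{J}
J_R\leq C\sum_{j\geq0}\min\Big\{2^{-j}(m^2+\ell),\ \sup_{|y|\geq R}|D\hat v|^2\Big\}.
\end{equation}

We also need a theorem of Caffarelli and Li \cite[Theorem 1.7]{CL}: if $n\geq3$ and $k$ is continuous with compact support, there is $v\in C_0$ such that $\frac12|x|^2+v$ is convex and $\M(D^2v)=k$ in $\R^n$.

\begin{lemma}\label{apriori}
There are $\delta_0,C>0$, depending only on $n$, such that if $\|k\|\leq\delta_0$, then this solution satisfies
\begin{equation}\label{est}
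\|v\|\leq C\big(\|N*k\|+\|N*k^2\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_0\leq1$ and $m=\|v\|>0$. Since $\M(Y)\leq\tr Y$, the function $v+N*k\in C_0$ is subharmonic, so $v\leq\|N*k\|$. We may therefore assume that $v(z)=-m$ at some point $z$. Then $\hat v(z)=-m$.

Suppose for the moment that $m\leq1$. As $\hat v\in C_0$ and $\Delta\hat v\leq\delta_0$,
$$\lim_{R\to\infty}\int\hat v\,\Delta\phi_{z,R}=-(\hat v*\eta)(z)\geq m-\delta_0.$$
From \eqref{weak}, \eqref{J} and $e^k-1\leq k+k^2$ we obtain
\begin{equation}\label{absorb}
m-\delta_0\leq\|N*k\|+C_1\big(m^2+\|N*k^2\|\big),\qquad C_1=C_1(n)\geq1.
\end{equation}
Choose $\delta_0=1/(16C_1)$. Replacing $v,k$ by $s^{-2}v(sx),k(sx)$ multiplies both sides of \eqref{est} by $s^{-2}$ and preserves $\|k\|$. So we may assume $m=1/(4C_1)$. Then $\delta_0+C_1m^2=m/2$, and \eqref{absorb} gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
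By Lemma \ref{pot} there are radii $R_1<R_2<\cdots$ tending to infinity such that the functions $k_j=2^jk\chi_{R_j,R_{j+1}}$ satisfy
$$\|k_j\|\leq\delta_0,\qquad\|N*k_j\|+\|N*k_j^2\|\leq1.$$
Here we used $k_j^2\leq4^jk^2\chi_{R_j,R_{j+1}}$. The corresponding Caffarelli--Li solutions $v_j\in C_0$ are uniformly bounded by Lemma \ref{apriori}. Hence $v=\sum_{j\geq1}2^{-j}v_j$ belongs to $C_0$, and $\frac12|x|^2+v$ is convex. Each partial sum is a convex combination of $0$ and finitely many $v_j$. By concavity and uniform convergence,
$$\M(D^2v)\geq\sum_{j\geq1}2^{-j}k_j=k(1-\chi_{R_1}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
In both cases $N*(k^+)^2$ is bounded. We claim that this alone implies
\begin{equation}\label{lower}
N*\big((e^k-1)\chi_{R,R'}\big)(z)\geq-o(1)\quad\text{as }R\to\infty,
\end{equation}
uniformly in $z$ and $R'>R$.

Suppose $\M(D^2v)\leq k$ for $|x|>r$. For large $\Lambda$, the polynomial $p=\Lambda(|x|^2-(r+1)^2)$ is less than $v$ on $\partial B_r$ and greater than $v$ on $\partial B_{r+2}$. Replace $v$ by $p$ in $B_r$ and by $\min\{p,v\}$ in $B_{r+2}\setminus B_r$. After increasing $k$ on a compact set, we have $\M(D^2v)\leq k$ in $\R^n$. After rescaling, $\|v\|\leq1$. Neither change affects \eqref{lower}.

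Now \eqref{weak} and \eqref{test}, with $\phi=\phi_{z,R'}-\phi_{z,R}$, give
$$N_1*\big((e^k-1)\chi_{R,R'}\big)(z)\geq-C\sup_{|y|\geq R}|\hat v|-CJ_{R-2}.$$
The right-hand side tends to $0$, by \eqref{J} and dominated convergence. Since $N-N_1\in L^1$ and $k\in C_0$, we obtain \eqref{lower}.

For large $|x|$ we have $e^k-1\leq k+k^2$. In case (i), \eqref{lower} and $k^2\in\cP$ therefore give $N*(k\chi_{R,R'})\geq-o(1)$. The same argument applies to $-v$ and $-k$, so \eqref{cauchy} holds. In case (ii), $e^k-1\leq-\frac12|k|$ for large $|x|$, so \eqref{lower} gives \eqref{cauchy} for $|k|$.
\end{proof}

\section{Subsolutions and supersolutions near infinity}\label{sbar}

We now return to \eqref{eq}. In this section $A\in\mathcal A$ and $b$ are fixed, and $g\to1$ at infinity. Let $\Sigma=(F^{ij}(A))^{1/2}$. We write $y=\Sigma^{-1}x$ and $E_r=\{x:|y|<r\}$, so that $L_A=\Delta_y$. The function
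$$H(Y)=F(A+\Sigma^{-1}Y\Sigma^{-1})-1$$
is nondecreasing, and $H(Y)=\tr Y+O(|Y|^2)$ near $0$. For $u(x)=Q(x)+v(y)$, equation \eqref{eq} becomes $H(D^2v)=g-1$.

\begin{lemma}\label{trap}
There is $\tau>0$ with the following property. If $t\in(-\infty,1]$ and $\M(Y)\geq t$, then $H(\tau Y)\geq\tau t$ and $H(-\tau Y)\leq-\tau t$.
\end{lemma}

\begin{proof}
The eigenvalues of $Y$ exceed $-1$. Let $Y'\leq Y$ be obtained by lowering to $n+1$ those which are larger, and call its eigenvalues $s_i\in(-1,n+1]$. By monotonicity and Taylor's formula, for small $\tau$ both $\tau^{-1}H(\tau Y)$ and $-\tau^{-1}H(-\tau Y)$ are at least
$$\sum_i(s_i-C\tau s_i^2),$$
with $C$ independent of $Y$ and $\tau$. If $Y'\neq Y$, then $\sum s_i\geq2$, so this sum is at least $1$ for small $\tau$. If $Y'=Y$, we use that $s-\log(1+s)\geq c(n)s^2$ on $(-1,n+1]$. For $C\tau\leq c(n)$ the sum is then at least $\M(Y)\geq t$.
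\end{proof}

Fix this $\tau$. Extend $g$ continuously to $\R^n$ and put $k(y)=(g(\Sigma y)-1)/\tau\in C_0$. By Lemma \ref{pot},
\begin{equation}\label{dict}
\text{(L)}\iff k\in\cP,\qquad\eqref{G}\iff k^2\in\cP,\qquad\eqref{K}\iff|k|\in\cP.
\end{equation}

\begin{lemma}\label{transfer}
Let $v=v(y)$ be continuous. In any open subset of $\Omega$ where $|k|<1$, the following hold.
\begin{itemize}
\item[(i)] If $\M(D^2v)\geq k$, then $Q+\tau v$ is a subsolution of \eqref{eq}.
\item[(ii)] If $\M(D^2v)\geq-k$, then $Q-\tau v$ is a supersolution of \eqref{eq}.
\item[(iii)] If $Q+\tau v$ solves \eqref{eq}, then $\M(D^2v)\leq k$ and $\M(D^2(-v))\leq-k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), apply Lemma \ref{trap} with $t=\pm k$ to the Hessian of a function touching $v$ from above.

For (iii), suppose that a function with Hessian $Y$ touches $\pm v$ from below at a point where $\M(Y)>\pm k$. Take $t=\min\{1,\M(Y)\}>\pm k$. For the upper sign we get $H(\tau Y)>g-1$, contradicting the supersolution property. For the lower sign we get $H(-\tau Y)<g-1$, contradicting the subsolution property.
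\end{proof}

To make the barriers steep we use radial solutions. For $s>0$ and $\omega(t)=C(1+t)^{-\beta}$, with $C\geq0$ and $\beta>2$, set
\begin{equation}\label{radial}
Z_{s,\omega}(r)=-\int_r^\infty\bigg[\Big(s^n+n\int_0^\rho t^{n-1}e^{\omega(t)}dt\Big)^{1/n}-\rho\bigg]d\rho.
\end{equation}
The integrand is nonnegative and is $O\big(\rho^{1-n}(1+\int_1^\rho t^{n-1-\beta}dt)\big)$ at infinity, so the integral converges. The function $\frac12|y|^2+Z_{s,\omega}(|y|)$ is convex, and its Hessian determinant is $e^{\omega(|y|)}$ for $y\neq0$. For fixed $r$, $Z_{s,\omega}(r)\to-\infty$ as $s\to\infty$.

\begin{proposition}\label{steep}
Assume \eqref{G} and \emph{(L)}. There are $R$ with $\overline D\subset E_R$, and, for $s>0$, numbers $\mu(s)$ and functions $\underline V_s,\overline V_s\in C^0(\R^n)$ with the following properties.
\begin{itemize}
\item[(i)] Outside $\overline{E_R}$, $\underline V_s$ is a subsolution and $\overline V_s$ is a supersolution of \eqref{eq}.
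\item[(ii)] $\underline V_s-Q\to\mu(s)$ and $\overline V_s-Q\to-\mu(s)$ at infinity.
\item[(iii)] As $s\to\infty$, we have $\mu(s)\to+\infty$, and both $\underline V_s$ and $-\overline V_s$ tend uniformly to $-\infty$ on $\partial E_R$ and to $+\infty$ on $\partial E_{R+2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{dict}, Proposition \ref{exist} applies to $\pm2k$ and gives functions $v_\pm\in C_0$. Take $R$ so large that $\overline D\subset E_R$, and that $|k|<1$ and $\M(D^2v_\pm)\geq\pm2k$ for $|y|>R$. Put $\mu(s)=-\frac\tau2Z_{s,0}(R+1)$ and
\begin{align*}
\underline V_s&=Q+\tfrac\tau2\big(v_+(y)+Z_{s,0}(|y|)\big)+\mu(s),\\
\overline V_s&=Q-\tfrac\tau2\big(v_-(y)+Z_{s,0}(|y|)\big)-\mu(s).
\end{align*}
Concavity gives $\M\big(\frac12D^2(v_\pm+Z_{s,0})\big)\geq\pm k$ for $|y|>R$, so (i) follows from Lemma \ref{transfer}. Property (ii) is clear, and (iii) follows from $Z_{s,0}'(r)\geq s-r$.
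\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{sproof}

Throughout this section we assume \eqref{ell}, \eqref{bdry}, \eqref{range} and \eqref{tame}. By the first three conditions, for each $x\in\overline\Omega$ and each symmetric $X$ there is a unique $t=G(x,X)$ with $F(X-tI)=g(x)$. The function $G$ is continuous, is nondecreasing in $X$, and has the sign of $F(X)-g(x)$. Thus \eqref{eq} is the equation $G(x,D^2u)=0$, and the theory of \cite{CIL} applies to it.

Harmonic functions are supersolutions, because $\Gamma\subset\Gamma_1$. To \emph{splice} two continuous subsolutions $u_1,u_2$ across a shell means to use $u_1$ inside the shell, $\max\{u_1,u_2\}$ in it, and $u_2$ outside it. The result is a continuous subsolution if $u_2<u_1$ on the inner boundary and $u_2>u_1$ on the outer one. Supersolutions are spliced with the minimum and the opposite inequalities.

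We first need a comparison principle. The perturbation argument is standard; compare \cite{CP,HL} for conditions of the type \eqref{tame} with $\theta=1$, and \cite{DN} for concave $f$.

\begin{lemma}[Comparison principle]\label{comp}
Let $O\subset\Omega$ be open. Let $u$ and $-v$ be upper semicontinuous and locally bounded on $\overline O$, with $u$ a subsolution and $v$ a supersolution in $O$. Suppose $u\leq v$ on $\partial O$ and, if $O$ is unbounded, $\limsup_{|x|\to\infty}(u-v)\leq0$. Then $u\leq v$ in $O$.
\end{lemma}

\begin{proof}
Subtracting a small constant from $u$ reduces the proof to bounded $O$. Suppose $\max(u-v)>0$. Take $\varepsilon$ small and $\theta,\delta$ as in \eqref{tame}. Then $\theta u+\varepsilon|x|^2-v$ attains its maximum over $\overline O$ only in $O$. Doubling variables and using \cite[Lemma 3.1 and Theorem 3.2]{CIL}, we find points $x_j,x_j'$ with a common limit in $O$ and matrices $X_j\leq X_j'$ such that
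$$F\big(\theta^{-1}(X_j-2\varepsilon I)\big)\geq g(x_j),\qquad F(X_j')\leq g(x_j').$$
For large $j$, \eqref{ell} and \eqref{tame} give the contradiction
$$F(X_j')>F(X_j-\varepsilon I)\geq\min\{g(x_j)+\delta,\sup g\}\geq g(x_j').\qedhere$$
\end{proof}

\begin{lemma}[Perron's method]\label{perron}
Let $\underline u,\bar u\in C^0(\overline\Omega)$ be a subsolution and a supersolution, both satisfying the last two conditions in \eqref{pro}. Then \eqref{pro} has a viscosity solution.
\end{lemma}

\begin{proof}
By Lemma \ref{comp}, $\underline u\leq\bar u$. Let $u$ be the supremum of all subsolutions lying between them. Its upper envelope $u^*$ is a subsolution by \cite[Lemma 4.2]{CIL}. Its lower envelope $u_*$ is a supersolution, for otherwise \cite[Lemma 4.4]{CIL} would produce a larger subsolution, still below $\bar u$ by comparison. Both envelopes lie between $\underline u$ and $\bar u$. Hence Lemma \ref{comp} gives $u^*\leq u_*$, and $u$ is a continuous solution.
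\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal C$ be the set of $c\in\R$ for which \eqref{pro} is solvable. For $c\in\mathcal C$ the solution $u_c$ is unique by Lemma \ref{comp}.

\textbf{Step 1}. Conditions (S) and (L) are necessary.

If $c\in\mathcal C$, then $u_c$ itself gives (S). Let $v=(u_c-Q-c)/\tau$, extended continuously to $\R^n$. Lemma \ref{transfer}(iii) and Proposition \ref{nec}(i) show that $k\in\cP$, which is (L).

From now on we assume (S) and (L).

\textbf{Step 2}. If a subsolution in $C^0(\overline\Omega)$ satisfies the last two conditions in \eqref{pro}, then $c\in\mathcal C$.

For large $s$, Proposition \ref{steep} allows us to splice the constant $\max\varphi$ with $\overline V_s$ across $E_{R+2}\setminus E_R$. This gives a supersolution $\bar u_s$ with
\begin{equation}\label{super}
\bar u_s\geq\varphi\text{ on }\partial D,\qquad\lim_{|x|\to\infty}(\bar u_s-Q)=-\mu(s),\qquad\lim_{s\to\infty}\max_{\partial E_{R+2}}\bar u_s=-\infty.
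\end{equation}
Fix a large $s$ with $t=c+\mu(s)\geq0$. Since $\partial D$ is Lipschitz, there is a harmonic function $h$ in $E_R\setminus\overline D$, continuous up to the boundary, with $h=\varphi$ on $\partial D$ and $h=\bar u_s+t+1$ on $\partial E_R$. Let $\bar u=\min\{h,\bar u_s+t\}$ in $E_R\setminus D$, and $\bar u=\bar u_s+t$ outside $E_R$. This is a supersolution with boundary values $\varphi$ and $\bar u-Q\to c$. Lemma \ref{perron} applies.

\textbf{Step 3}. The set $\mathcal C$ is unbounded above.

Let $d$ be the distance to the convex hull of $\overline D$, and choose $r>0$ with $\{d\leq2r\}\subset U$. Since $d$ is convex, $p=\frac{a_0}2|x|^2+\Lambda(d-r)$ is a subsolution for every $\Lambda>0$. For large $\Lambda$ we have $p<\underline w$ on $\{d=0\}\setminus D$ and $p>\underline w$ on $\{d=2r\}$. Splicing $\underline w$ with $p$ gives a subsolution in all of $\Omega$ with boundary values $\varphi$. For all large $s$, we can splice this function with $\underline V_s$ across $E_{R+2}\setminus E_R$. By Step 2, $\mu(s)\in\mathcal C$.

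\textbf{Step 4}. We have $\mathcal C=\{c\in\R:c\geq c_*\}$, where $c_*=\inf\mathcal C$.

Let $c_1<c<c_2$ with $c_1,c_2\in\mathcal C$. Step 2, applied to $\max\{u_{c_1},u_{c_2}+c-c_2\}$, shows that $c\in\mathcal C$. So $\mathcal C$ is an interval. Closedness follows as in \cite{LiLu}. By comparison, $0\leq u_{c_2}-u_{c_1}\leq c_2-c_1$. Hence if $c_j\in\mathcal C$ and $c_j\to c$, then $u_{c_j}-Q$ converges uniformly on $\overline\Omega$, and the limit of $u_{c_j}$ solves \eqref{pro}.

\textbf{Step 5}. If $(0,\dots,0,1)\notin\Gamma$, then $c_*>-\infty$.

Let $\rho(x)=|\Sigma^{-1}x|$ and $r_0=\max_{\overline D}\rho$. For $c\in\mathcal C$, the function $M(r)=\max_{\partial E_r}u_c$ is continuous on $[r_0,\infty)$, and $M(r_0)\geq\min\varphi$. We claim that $M(R+2)\geq M(r_0)$.

If not, pick $r_1\in(r_0,R+2)$ with $M(r_1)>M(R+2)$. There is a smooth decreasing function $\phi$ which is greater than $M$ at $r_0$ and at $R+2$, and less than $M$ at $r_1$. Then $u_c-\phi(\rho)$ has a local maximum in $\{r_0<\rho<R+2\}$. As $\rho$ is convex and $\phi'\leq0$, at that point $D^2(\phi(\rho))\leq t\,D\rho\otimes D\rho$ for some $t>0$. Hence $F(D^2(\phi(\rho)))=-\infty$ there, which is impossible.

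If $c_*=-\infty$, we may take $c=-\mu(s)$. Then $u_c\leq\bar u_s$ by comparison, so $\min\varphi\leq\max_{\partial E_{R+2}}\bar u_s$ for all large $s$. This contradicts \eqref{super}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first verify (S). Extend $\varphi$ to a function in $C^2(\R^n)$. If $\rho\in C^2$ and $D^2\rho>0$ on a compact subset of $\overline\Omega$, then $\varphi+\Lambda\rho$ is a subsolution there for large $\Lambda$, by \eqref{range}. Under \eqref{T} it is enough that $\lambda(D^2\rho)\in\Gamma$. Indeed, $\lambda(D^2\rho+\Lambda^{-1}D^2\varphi)$ then stays in a compact subset of $\Gamma$, and \eqref{T} is uniform on such sets by monotonicity.

In cases (a) and (b), place the origin at a star center of $D$. Let $\gamma$ be the Minkowski functional of $D$, and let $U$ be a large ball. In case (a) take $\rho=\gamma^2-1$, whose Hessian is positive definite away from the origin. In case (b) take $\rho=\gamma^p-1$, as is done in \cite{LX,LiaoBao} for the cones $\Gamma_k$. At a point of $\partial D$, in a principal frame, for any $\varepsilon>0$ and all large $p$,
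$$p^{-1}D^2\rho=D^2\gamma+(p-1)D\gamma\otimes D\gamma\geq|D\gamma|\operatorname{diag}(\kappa_1-\varepsilon,\dots,\kappa_{n-1}-\varepsilon,t).$$
For small $\varepsilon$ the last matrix has its eigenvalues in $\Gamma$. By compactness and homogeneity, one large $p$ gives $\lambda(D^2\rho)\in\Gamma$ in $\R^n\setminus\{0\}$.

In case (c), let $d=\dist(\cdot,D)$, which is $C^2$ on a collar $\{d\leq d_0\}\setminus D$. Take $\rho=e^{-pd}-1$. The eigenvalues of $D^2\rho=p^2e^{-pd}(Dd\otimes Dd-p^{-1}D^2d)$ lie in $\Gamma$ for large $p$. Let $v\in C^0(\overline\Omega)$ be any subsolution with $v\leq\varphi$ on $\partial D$. For large $\Lambda$ we have $\varphi+\Lambda\rho<v$ on $\{d=d_0\}$. Replacing $v$ by $\max\{v,\varphi+\Lambda\rho\}$ in the collar thus gives a subsolution with boundary values $\varphi$. The choice $v=\frac{a_0}2|x|^2-C$ proves (S). Once a solution $u_c$ exists, the choice $v=u_c-t$ with $t>0$, together with Step 2, shows that $c_*=-\infty$.

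By \eqref{dict} and Lemma \ref{pot}, condition \eqref{K} implies \eqref{G} and (L) for every $A$. So (i) follows from Theorem \ref{main}.

For (ii), suppose that $u=Q+c+\tau v$ is a solution. Choose the sign so that $\pm k\leq0$ near infinity. By Lemma \ref{transfer}(iii), Proposition \ref{nec}(ii) applies to $\pm v$ and $\pm k$. Hence $|k|\in\cP$, which is \eqref{K}.

For (iii), choose $\omega$ in \eqref{radial} with $|k(y)|\leq\omega(|y|)$. Take $s$ so large that $|u-Q-c|\leq\tau|Z_{s,\omega}(R)|$ on $\partial E_R$. Lemmas \ref{transfer} and \ref{comp} give $|u-Q-c|\leq\tau|Z_{s,\omega}(|y|)|$ outside $E_R$. The stated rates follow from the bound on the integrand in \eqref{radial}.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sex}

The examples exploit a value of $g$ which $f$ approaches, without reaching it, on a large unbounded part of $\Gamma$. The same phenomenon lies behind Brustad's counterexample to comparison for the special Lagrangian potential equation \cite{Br}.

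Let $\Phi(s)=2s/(s+n)$, with $\Phi(+\infty)=2$. Let $\Psi(t)=(t-2)e^{-1/(t-2)}$ for $t>2$, and $\Psi(t)=0$ for $t\leq2$. On $\Gamma_1$ define
$$f(\lambda)=\Phi(\sigma_1(\lambda))+\prod_{i=1}^n\Psi(\lambda_i).$$
This function is smooth and satisfies \eqref{ell} and \eqref{unb}. It tends to $0$ on $\partial\Gamma_1$, is unbounded, and has $f(\one)=1$. Condition \eqref{maxp} holds because $\log\Psi$ is concave on $(2,\infty)$, and \eqref{alpha} holds for $A=I$ because $n>2$. Note that
\begin{equation}\label{flat}
f(\lambda)=\Phi(\sigma_1(\lambda))<2\quad\text{if }\min_i\lambda_i\leq2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
\textbf{Step 1}. Construction of $g_1$.

Let $\varepsilon\in(0,\frac12)$, to be chosen depending only on $n$. Set $p=4e_1$, $B=B_2(p)$, and
$$S=\{p+te_i:|t|\leq1,\ i=1,2\},\qquad S_j=S+2^{-j}e_3\quad(j\geq1).$$
The Newtonian potential $P_S$ of length measure on $S$ is infinite exactly on $S$, since $n\geq3$. Choose $\varepsilon_j>0$ so small that the superharmonic function $P=\sum_j\varepsilon_jP_S(\cdot-2^{-j}e_3)$ is at most $\varepsilon$ on $\partial B\cup\{p\}$. The open set $\{P>1\}$ contains every $S_j$. Take continuous functions $0\leq\zeta_j\leq1$, equal to $1$ near $S_j$ and compactly supported in
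$$B\cap\{P>1\}\cap\{\dist(\cdot,S_j)<2^{-j-1}\}.$$

Let $q=\varepsilon'(\dist(\cdot,S)^{-1/2}-1)^+$. This function is in $L^n$ and has compact support. So $N*q$ is continuous, and it is at most $\varepsilon$ if $\varepsilon'>0$ is small. Define
$$g_1=\max\Big\{\Phi(n+q),\ 2\sup_j\zeta_j\Big\}.$$
Then $1\leq g_1\leq2$, and $g_1=1$ outside $B$. The function $g_1$ is continuous off $S$, where the supports of the $\zeta_j$ are locally finite. It is continuous at points of $S$, because $\Phi(n+q)\to2$ there.

\textbf{Step 2}. Proof of (i).

Suppose that $u=\frac12|x|^2+v$ solves \eqref{pro} with $g=g_1$. Since $f\geq1$ implies $\sigma_1\geq n$, the function $v$ is subharmonic. Put $h=c(1-|x|^{2-n})$ and $z=h-v$. Then $z$ vanishes on $\partial B_1$ and at infinity, and $z\geq0$. Let $\bar z=1+\max_{\overline B}z$.

Off the compact set $K=S\cup\bigcup_j\operatorname{supp}\zeta_j$ we have $g_1=\Phi(n+q)$. As $f\geq\Phi(\sigma_1)$, it follows that $\Delta v\leq q$ there. For $t>0$, the function $z-N*q-\bar zP-tP_S$ is therefore subharmonic in $\Omega\setminus K$. It is upper semicontinuous on $\overline\Omega$, and nonpositive on $K\cup\partial B_1$ and at infinity. The maximum principle and $t\to0$ give $z\leq\varepsilon+\bar zP$ in $\Omega\setminus S$. Averaging over small balls extends this inequality to $p$. Thus
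\begin{equation}\label{small}
z\leq\varepsilon(1+\bar z)\quad\text{on }\partial B\cup\{p\}.
\end{equation}

Fix $a=a(n)>0$ with $f((1+2a)\one)>2$. Since $u$ is a supersolution, $v-a|x|^2$ has no local minimum in $B$. Hence $\min_{\overline B}v\geq\min_{\partial B}v-36a$. With $|h|\leq|c|$ and \eqref{small}, this gives $\bar z\leq1+2|c|+36a+\varepsilon(1+\bar z)$. So $\bar z\leq C(n)(1+|c|)$, and
\begin{equation}\label{upper}
z(p)\leq C(n)\,\varepsilon\,(1+|c|).
\end{equation}

On the other hand, $g_1=2$ near $S_j$. By \eqref{flat}, every function touching $u$ from above there has Hessian greater than $2I$. So $v-\frac12|x|^2$ is locally convex near $S_j$. By continuity it is convex on both segments of $S$. Write $\delta_iv=v(p+e_i)+v(p-e_i)-2v(p)$. Using $z\geq0$ we obtain
$$1\leq\delta_iv\leq\delta_ih+2z(p),\qquad i=1,2.$$
Here $\delta_1h=-\gamma_1c$ and $\delta_2h=\gamma_2c$, where
$$\gamma_1=3^{2-n}+5^{2-n}-2\cdot4^{2-n}>0,\qquad\gamma_2=2\big(4^{2-n}-17^{(2-n)/2}\big)>0.$$
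Choosing $i$ according to the sign of $c$, we get $2z(p)\geq1+\min\{\gamma_1,\gamma_2\}|c|$. If $\varepsilon=\varepsilon(n)$ is small, this contradicts \eqref{upper} for every $c$.

\textbf{Step 3}. Proof of (ii).

Now let $q=\varepsilon\big(\big||x|-3\big|^{-1/2}-1\big)^+$ and $g_2=\Phi(n+q)$. For $0\leq t\leq\varepsilon$, let $v_t$ be the radial solution of
$$\Delta v_t=q+t\,\mathcal H^{n-1}|_{\partial B_3}\quad\text{in }\Omega$$
which vanishes on $\partial B_1$ and at infinity. Since $q$ is integrable in the radial variable, $|v_t'|\leq C(n)\varepsilon<1$ for small $\varepsilon$. We claim that each of the distinct functions $u_t=\frac12|x|^2+v_t$ solves \eqref{pro} with $c=0$.

Off $\partial B_3$, the function $u_t$ is $C^2$ and its Hessian has the eigenvalue $1+v_t'/|x|<2$. By \eqref{flat}, $F(D^2u_t)=\Phi(n+q)=g_2$ there.

Let $x_0\in\partial B_3$, so that $g_2(x_0)=2$. For every $\Lambda$ we have $\Delta v_t\geq\Lambda$ in some neighborhood of $x_0$. Hence no $C^2$ function touches $v_t$ from above at $x_0$. If $\phi$ touches $v_t$ from below at $x_0$, then $|D\phi(x_0)|<1$, and $\phi|_{\partial B_3}$ has a local maximum at $x_0$. Thus $\partial_{ee}\phi(x_0)\leq\frac13$ for unit tangent vectors $e$. By \eqref{flat}, $F(I+D^2\phi(x_0))<2$. This proves the claim.
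\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J. M. Ball, \emph{Differentiability properties of symmetric and isotropic functions}, Duke Math. J. 51 (1984), 699--728.

\bibitem{BJ} Bao and Jiang, work on the exterior Dirichlet problem for Hessian equations with admissible asymptotic matrices (2026), as described in \cite{LeiLi,LiaoBao}.

\bibitem{BLL} J. Bao, H. Li and Y. Y. Li, \emph{On the exterior Dirichlet problem for Hessian equations}, Trans. Amer. Math. Soc. 366 (2014), 6183--6200.

\bibitem{BLZ} J. Bao, H. Li and L. Zhang, \emph{Monge--Amp\`ere equation on exterior domains}, Calc. Var. Partial Differential Equations 52 (2015), 39--63.

\bibitem{Br} K. K. Brustad, \emph{Counterexamples to the comparison principle in the special Lagrangian potential equation}, arXiv:2206.09373.

\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

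\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{CP} M. Cirant and K. R. Payne, \emph{On viscosity solutions to the Dirichlet problem for elliptic branches of nonhomogeneous fully nonlinear equations}, arXiv:1505.02001.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DN} H.-S. Do and Q. D. Nguyen, \emph{On the viscosity approach to a class of fully nonlinear elliptic equations}, arXiv:2102.12744.

\bibitem{GHO} M. Goldman, M. Huesmann and F. Otto, \emph{Quantitative linearization results for the Monge--Amp\`ere equation}, arXiv:1905.09678.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{The inhomogeneous Dirichlet problem for natural operators on manifolds}, arXiv:1805.11121.

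\bibitem{JLL} T. Jiang, H. Li and X. Li, \emph{On the exterior Dirichlet problem for a class of fully nonlinear elliptic equations}, arXiv:2004.12660.

\bibitem{JTX} T. Jin, X. Tu and J. Xiong, \emph{Sharp global Alexandrov estimates and entire solutions of Monge--Amp\`ere equations}, arXiv:2602.06477.

\bibitem{LeiLi} Y. Lei and Z. Li, \emph{The exterior Dirichlet problem for special Lagrangian equations}, arXiv:2609.03397.

\bibitem{LiBao} H. Li and J. Bao, \emph{The exterior Dirichlet problem for fully nonlinear elliptic equations related to the eigenvalues of the Hessian}, J. Differential Equations 256 (2014), 2480--2501.

\bibitem{LW} X. Li and C. Wang, \emph{On the exterior Dirichlet problem for Hessian type fully nonlinear elliptic equations}, arXiv:2205.08137.

\bibitem{LiLu} Y. Y. Li and S. Lu, \emph{Existence and nonexistence to exterior Dirichlet problem for Monge--Amp\`ere equation}, arXiv:1804.00239.

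\bibitem{LX} Y. Y. Li and L. Xiao, \emph{Exterior Dirichlet problem for Hessian equations on a non-convex ring}, arXiv:2507.08993.

\bibitem{LiaoBao} Y. Liao and J. Bao, \emph{Existence of classical solutions to the exterior Dirichlet problem for Hessian quotient equations}, arXiv:2608.12744.

\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{WB} C. Wang and J. Bao, \emph{Two necessary and sufficient conditions to the solvability of the exterior Dirichlet problem for the Monge--Amp\`ere equation}, arXiv:2401.11690.

\end{thebibliography}

\end{document}
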